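\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{obs}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\hesc}{h_{\mathrm{esc}}}

\renewenvironment{abstract}
{\par\noindent\textbf{\abstractname.}\ \ignorespaces}
{\par\medskip}

\title{Continuity of the critical exponent under Gromov-Hausdorff convergence: optimal rate and exact criterion}
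\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\footnotesize
For uniformly quasiconvex-cocompact groups of isometries of uniformly Gromov-hyperbolic spaces, an equivariant $\e$-approximation changes the critical exponent by a factor $1+O(\e^2)$. The groups may have torsion and need not be discrete, and the rate is optimal. Without any cocompactness, we compute the upper limit of the critical exponents along every convergent sequence whose limit contains a hyperbolic isometry. This gives a necessary and sufficient condition for continuity.
\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{triple} $(X,x,\Gamma)$ consists of a proper geodesic metric space $X$, a point $x\in X$ and a closed group $\Gamma$ of isometries of $X$. For $A\subseteq\Gamma x$ let $N(A,T)$ be the largest number of points of $A\cap\Bb(x,T)$ at mutual distance greater than $1$. The \emph{critical exponent} of $\Gamma$ is
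$$h_\Gamma:=\limsup_{T\to+\infty}\frac1T\log N(\Gamma x,T)\in[0,+\infty].$$
For discrete groups this is the usual growth rate of an orbit. For general groups it appears in \cite{Mer16} as the entropy and in \cite{DSU17} as the modified Poincar\'e exponent.\vspace{2mm}

\noindent A triple is called $\delta$-hyperbolic if its space is. Let $\cQ(\delta,D)$ be the class of $\delta$-hyperbolic triples in which any two points of $\Gamma x$ are joined by a geodesic staying within distance $D$ of $\Gamma x$.

Cavallucci \cite{Cav21} studied the class $\mathcal M(\delta,D)$ of $\delta$-hyperbolic triples whose group is discrete, torsion-free, non-elementary and quasiconvex-cocompact with codiameter at most $D$, the basepoint lying in the quasiconvex hull of the limit set. His main theorem says that this class is closed under equivariant pointed Gromov-Hausdorff convergence and that the critical exponent is continuous on it. The hull is $36\delta$-quasiconvex \cite[Section 4]{Cav21}, so $\mathcal M(\delta,D)\subseteq\cQ(\delta,D+36\delta)$. Our first result extends continuity to the larger class and finds its modulus. Equivariant approximations are recalled in Section \ref{sec-convergence}.

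\begin{theorem}\label{thmA}
Let $\delta>0$ and $D\geq0$. There is $\e_0=\e_0(\delta,D)>0$ such that the following holds.
\begin{itemize}
\item[(i)] The class $\cQ(\delta,D)$ is closed under equivariant pointed Gromov-Hausdorff convergence, and the critical exponent is finite on it.
\item[(ii)] If there is an equivariant $\e$-approximation, $\e\leq\e_0$, between two triples $(X,x,\Gamma)$ and $(X',x',\Gamma')$ of $\cQ(\delta,D)$, then
$$(1+125\e^2)^{-1}\,h_\Gamma\leq h_{\Gamma'}\leq(1+125\e^2)\,h_\Gamma.$$
\item[(iii)] The same estimate holds if only $(X,x,\Gamma)$ is assumed to be in $\cQ(\delta,D)$, provided $X'$ is $\delta$-hyperbolic and $\Gamma'$ is generated by the elements that move $x'$ by at most $\frac1{6\e}$.
\end{itemize}
\end{theorem}

No bound on entropy, systole or packing enters the constants. The order $\e^2$ cannot be improved, even on $\mathcal M(\delta,1)$ (Example \ref{ex-sharp}).

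On $\mathcal M(\delta,D)$ the systolic estimate of \cite{BCGS21} is available, and the groups of a convergent sequence are eventually isomorphic \cite{Cav21}. Both facts fail in the presence of torsion, where even the limit of discrete groups can be non-discrete \cite[Section 8]{Cav21}. So we have no global map with which to compare two orbits. An approximation can still be continued along a path, but the outcome depends on the path. We therefore continue it along a tree. The metric Ramsey theorem of Mendel and Naor \cite{MN07} provides a tree of geodesics whose branches separate at a scale seen by the approximation, and which carries all but an exponentially small fraction of the critical exponent.\vspace{2mm}

\noindent The second result removes cocompactness. For $\rho>0$ let $\cE_\rho(\Gamma)$ be the set of $y\in\Gamma x$ such that some geodesic segment from $\Bb(x,\rho+1)$ to $\Bb(y,\rho+1)$ stays at distance at least $\rho$ from $\Gamma x$. We define the \emph{escaping entropy} of a sequence of triples $(X_n,x_n,\Gamma_n)$ by
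$$\hesc:=\inf_{\rho>0}\ \lim_{m\to+\infty}\ \sup_{n\geq m,\ T\geq m}\ \frac1T\log^+N(\cE_\rho(\Gamma_n),T).$$
This is a version for sequences of the entropy at infinity of Schapira and Tapie \cite{ST18}; see also \cite{Yan16}. It is essential that $n$ and $T$ tend to infinity jointly: $\hesc$ can be positive even if every $\Gamma_n$ is cocompact. It vanishes for convergent sequences in $\cQ(\delta,D)$ (Remark \ref{rmk-zero}).

\begin{theorem}\label{thmB}
Let $(X_n,x_n,\Gamma_n)$ be $\delta$-hyperbolic triples converging to $(X_\infty,x_\infty,\Gamma_\infty)$ through equivariant $\e_n$-approximations, $\e_n\to0$. Suppose that $\Gamma_\infty$ contains a hyperbolic isometry. Then:
\begin{itemize}
\item[(i)] $\displaystyle h_{\Gamma_\infty}\leq\liminf_{n\to+\infty}h_{\Gamma_n}\leq\limsup_{n\to+\infty}h_{\Gamma_n}=\max\{h_{\Gamma_\infty},\hesc\}$.\\ In particular $h_{\Gamma_n}\to h_{\Gamma_\infty}$ if and only if $\hesc\leq h_{\Gamma_\infty}$.
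\item[(ii)] If $\hesc<h_{\Gamma_\infty}$, then $h_{\Gamma_\infty}$ is finite and $|h_{\Gamma_n}-h_{\Gamma_\infty}|=O(\e_n^2)$.
\end{itemize}
\end{theorem}

When $\hesc=h_{\Gamma_\infty}$ the convergence can be arbitrarily slow. Neither the hyperbolic isometry nor the uniformity of $\delta$ can be dispensed with. The examples are in Section \ref{sec-examples}.\vspace{2mm}

\noindent Besides \cite{Cav21}, the closest earlier results known to us are the following.
\begin{itemize}
\item[-] On a \emph{fixed} space, lower semicontinuity goes back to Bishop--Jones \cite{BJ97} and Paulin \cite{Pau97}. Mercat \cite{Mer16} proved it for all semigroups, discrete or not, whose limit set has at least two points. The first inequality of Theorem \ref{thmB}.(i) adapts their method of Schottky semigroups to varying spaces. The main new assertions of that theorem are the equality and the rate.
\item[-] McMullen \cite{McM99} considered Kleinian groups converging strongly to a geometrically finite group. He proved continuity when the limit exponent is at least $1$ or the accidental parabolics converge radially, and he showed that it can fail otherwise. Theorem \ref{thmB} locates such jumps, and computes them, in arbitrary hyperbolic spaces.
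\item[-] Reviron \cite{Rev08} proved that the entropy is locally Lipschitz on certain families of compact length spaces, on which the fundamental group is locally constant. Her distance is the Gromov-Hausdorff distance between the compact quotients, so her rate and ours are measured in different units.
\end{itemize}

\section{Preliminaries on metric spaces}
Open and closed balls are written $B(x,r)$ and $\Bb(x,r)$, and $[y,z]$ stands for a geodesic segment from $y$ to $z$. A set is \emph{$r$-separated} if its distinct points are at distance $>r$. Every point of a set lies within distance $r$ of any maximal $r$-separated subset.

Let $(X,x,\Gamma)$ be a triple. The orbit $\Gamma x$ is closed. We put $|g|=d(x,gx)$ and $\Sigma_R(\Gamma)=\{g\in\Gamma:|g|\leq R\}$. For $A\subseteq\Gamma x$ let $N(A,T,r)$ be the maximal cardinality of an $r$-separated subset of $A\cap\Bb(x,T)$, so that $N(A,T)=N(A,T,1)$. Since $\Gamma$ is transitive on $\Gamma x$, for $0<r\leq r'$ we have
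\begin{equation}\label{eq-scale}
N(A,T,r')\leq N(A,T,r)\leq N(\Gamma x,r',r)\cdot N(A,T,r').
\end{equation}
Hence exponential growth rates of subsets of the orbit can be computed at any scale $r$.

For $D\in[0,+\infty]$ let $\cO_D$ be the set of $y\in\Gamma x$ such that some geodesic $[x,y]$ stays within $D$ of $\Gamma x$, and let
$$h^D_\Gamma:=\limsup_{T\to+\infty}\frac1T\log N(\cO_D,T).$$
This quantity is non-decreasing in $D$. It equals $h_\Gamma$ if $D=+\infty$ or if the triple belongs to $\cQ(\delta,D)$.

\begin{lemma}\label{lem-finite}
If $D<+\infty$ then $h^D_\Gamma\leq\log N(\Gamma x,2D+2)<+\infty$.
\end{lemma}
\begin{proof}
Let $S\subseteq\Gamma$ represent a maximal $1$-separated subset of $\Gamma x\cap\Bb(x,2D+2)$. If $y\in\cO_D$ and $d(x,y)\leq m\in\mathbb N$, there are orbit points $x=y_0,\dots,y_m=y$ with $d(y_{i-1},y_i)\leq2D+1$. Inductively we find $s_i\in S$ with $d(s_1\cdots s_ix,y_i)\leq1$. Thus $N(\cO_D,m,2)\leq(\#S)^m$.
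\end{proof}

\section{Convergence of group actions}\label{sec-convergence}
We use Fukaya's approximations \cite{Fuk86}, with the normalization of \cite{Cav21}.

\begin{defin}
An \emph{equivariant $\e$-approximation} between $(X,x,\Gamma)$ and $(X',x',\Gamma')$ is given by maps $f\colon B(x,\frac1\e)\to B(x',\frac1\e)$, $\varphi\colon\Sigma_{1/\e}(\Gamma)\to\Sigma_{1/\e}(\Gamma')$ and $\psi\colon\Sigma_{1/\e}(\Gamma')\to\Sigma_{1/\e}(\Gamma)$ such that:
\begin{itemize}
\item[-] $f(x)=x'$, $f$ changes distances by less than $\e$, and each point of $B(x',\frac1\e)$ is at distance less than $\e$ from the image of $f$;
\item[-] $d(f(gy),\varphi(g)f(y))<\e$ and $d(f(\psi(g')y),g'f(y))<\e$ whenever these expressions are defined.
\end{itemize}
A sequence of triples \emph{converges} to $(X_\infty,x_\infty,\Gamma_\infty)$ if there are $\e_n\to0$ and equivariant $\e_n$-approximations between its terms and $(X_\infty,x_\infty,\Gamma_\infty)$.
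\end{defin}

A proper limit of geodesic $\delta$-hyperbolic spaces is geodesic and $\delta$-hyperbolic, and a limit group can be replaced by its closure \cite[Section 3]{Cav21}. So nothing is lost by asking the limit to be a triple. It is convenient to work with a one-sided notion in which radius and error are independent.

\begin{defin}
An \emph{$(R,\eta)$-chart} from $(X,x,\Gamma)$ to $(X',x',\Gamma')$ is a pair of maps $f\colon\Bb(x,R)\to X'$ and $\varphi\colon\Sigma_R(\Gamma)\to\Gamma'$ such that $f(x)=x'$, $f$ changes distances by at most $\eta$, and
\begin{equation}\label{eq-chart}
d(f(gy),\varphi(g)f(y))\leq\eta\qquad\text{if }|g|\leq R\text{ and }y,gy\in\Bb(x,R).
\end{equation}
\end{defin}

Taking $y=x$ gives $d(f(gx),\varphi(g)x')\leq\eta$. Therefore $|\varphi(g)|$ and $|g|$ differ by at most $2\eta$, and
\begin{equation}\label{eq-count}
N(\Gamma x,T,r)\leq N(\Gamma'x',T+2\eta,r-3\eta)\qquad\text{for }T\leq R,\ r>3\eta.
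\end{equation}

\begin{lemma}\label{lem-charts}
Let $\e\leq\frac1{10}$, $R=\frac1{3\e}$ and $\eta=4\e$. An equivariant $\e$-approximation between two triples yields $(R,\eta)$-charts $(f,\varphi)$ and $(f',\varphi')$ in the two directions, such that $f\circ f'$ and $f'\circ f$ move points by at most $\eta$ where they are defined.
\end{lemma}
\begin{proof}
The first chart is obtained by restriction. Let $\varphi'=\psi$, and choose $f'(y')$ with $d(f(f'(y')),y')<\e$ and $f'(x')=x$. Then $f'$ changes distances by less than $3\e$, and $f'\circ f$ moves points by less than $2\e$.

Let $|g'|\leq R$ and $g=\psi(g')$. We claim that $|g|\leq R+3\e$. If $|g|>0$, take $w\in[x,g^{-1}x]$ with $d(x,w)=t\in(0,|g|)$. Both $w$ and $gw$ lie in $B(x,\frac1\e)$, so
$$|g|-t=d(x,gw)<d(x',g'f(w))+2\e<|g'|+t+3\e,$$
and we let $t\to0$. Now let $y',g'y'\in\Bb(x',R)$ and $y=f'(y')$. Then $d(x,gy)\leq2R+5\e<\frac1\e$. Consecutive points in the list $f(gy)$, $g'f(y)$, $g'y'$, $f(f'(g'y'))$ are at distance less than $\e$. Hence $d(gy,f'(g'y'))<4\e$.
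\end{proof}

\begin{lemma}\label{lem-compose}
If $R_1\geq R_2>2\eta_1$, then an $(R_1,\eta_1)$-chart $(f_1,\varphi_1)$ followed by an $(R_2,\eta_2)$-chart $(f_2,\varphi_2)$ is an $(R_2-2\eta_1,\eta_1+2\eta_2)$-chart.
\end{lemma}
\begin{proof}
Only \eqref{eq-chart} needs a check. Let $|g|$, $d(x,y)$, $d(x,gy)$ be at most $R_2-2\eta_1$. Then $|\varphi_1(g)|\leq R_2$, and the points $f_1(gy)$ and $\varphi_1(g)f_1(y)$ are $\eta_1$-close and lie in the domain of $f_2$. Their images are $(\eta_1+\eta_2)$-close, and the second image is $\eta_2$-close to $\varphi_2(\varphi_1(g))f_2(f_1(y))$.
\end{proof}

\section{Gromov hyperbolic metric spaces}
From now on $\delta>0$. With $(y,z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$, a geodesic space $X$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq-hyp}
(y,w)_x\geq\min\{(y,z)_x,(z,w)_x\}-\delta\qquad\text{for all }x,y,z,w\in X.
\end{equation}
In this section $X$ is such a space. We use the following classical facts \cite{CDP90}. Each side of a geodesic triangle stays within $4\delta$ of the other sides, and each side of a geodesic quadrilateral stays within $8\delta$ of the other sides. Moreover
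\begin{equation}\label{eq-proj}
d(x,[y,z])\leq(y,z)_x+4\delta.
\end{equation}
An isometry $g$ is \emph{hyperbolic} if $\lim_k d(x,g^kx)/k>0$. The next two lemmas are standard, and we prove them to fix the constants.

\begin{lemma}\label{lem-tripod}
Let $\gamma_y,\gamma_z$ be unit speed geodesics from $x$ to $y$ and $z$, and let $\mu=\min\{s,t,(y,z)_x\}$. Then
$s+t-2\mu\leq d(\gamma_y(s),\gamma_z(t))\leq s+t-2\mu+4\delta$.
\end{lemma}
\begin{proof}
The product $(\gamma_y(s),\gamma_z(t))_x$ is at most $\mu$ by the triangle inequality. It is at least $\mu-2\delta$ by two applications of \eqref{eq-hyp}, since $(\gamma_y(s),y)_x=s$ and $(z,\gamma_z(t))_x=t$.
\end{proof}

\begin{lemma}\label{lem-chain}
Let $p_0,\dots,p_m\in X$ and $c_0,\dots,c_m\geq0$ satisfy $(p_{i-1},p_{i+1})_{p_i}\leq c_i$ for $0<i<m$ and
$$e_i:=d(p_{i-1},p_i)-c_{i-1}-c_i-3\delta>0\qquad\text{for }1\leq i\leq m.$$
Then $d(p_0,p_m)\geq\sum_ie_i$. Moreover, for any choice of geodesics, $[p_0,p_m]$ stays within $\max_ic_i+14\delta$ of $\bigcup_i[p_{i-1},p_i]$.
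\end{lemma}
\begin{proof}
We claim that $(p_0,p_{i+1})_{p_i}\leq c_i+\delta$ for $0<i<m$. This is clear for $i=1$. If it holds for $i-1$, then
$$(p_{i-1},p_0)_{p_i}=d(p_{i-1},p_i)-(p_0,p_i)_{p_{i-1}}>c_i+\delta,$$
and \eqref{eq-hyp} gives it for $i$. So $d(p_0,p_{i+1})\geq d(p_0,p_i)+d(p_i,p_{i+1})-2c_i-2\delta$, and summing proves the first assertion.

The claim for the reversed chain gives $(p_i,p_m)_{p_{i+1}}\leq c_{i+1}+\delta$, so $(p_{i+1},p_m)_{p_i}>c_i+2\delta$. By the claim and \eqref{eq-hyp}, $(p_0,p_m)_{p_i}\leq c_i+2\delta$. By \eqref{eq-proj} there are $q_i\in[p_0,p_m]$ with $d(p_i,q_i)\leq c_i+6\delta$, $q_0=p_0$ and $q_m=p_m$. The subsegments $[q_{i-1},q_i]$ cover $[p_0,p_m]$, and we conclude with the quadrilaterals $q_{i-1},p_{i-1},p_i,q_i$.
\end{proof}

\subsection{Large tree-like subsets}
We need two results on metric spaces.

\begin{theo}[Frink \cite{Fri37}, see also \cite{Sch06}]\label{thm-frink}
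Let $q\colon A\times A\to[0,+\infty)$ be symmetric, vanish exactly on the diagonal, and satisfy $q(y,w)\leq2\max\{q(y,z),q(z,w)\}$. Then there is a metric $d_1$ on $A$ with $\frac q4\leq d_1\leq q$.
\end{theo}

\begin{theo}[Mendel--Naor {\cite[Theorem 1.1]{MN07}}]\label{thm-MN}
Let $(A,d_1)$ be a finite metric space and $\theta\in(0,1)$. There are $S\subseteq A$ with $\#S\geq(\#A)^{1-\theta}$ and an ultrametric $d_2$ on $S$ with $d_1\leq d_2\leq\frac{128}\theta d_1$.
\end{theo}

\begin{cor}\label{cor-ramsey}
Let $x\in X$, let $A\subseteq X$ be finite, $L>9\delta$ and $\theta=2^{9-L/\delta}$. There are $S\subseteq A$ with $\#S\geq(\#A)^{1-\theta}$ and a symmetric function $u$ on $S\times S$, equal to $+\infty$ on the diagonal, such that $u(y,w)\geq\min\{u(y,z),u(z,w)\}$ for all $y,z,w\in S$ and
$$(y,z)_x-L\leq u(y,z)\leq(y,z)_x\qquad\text{for }y\neq z.$$
\end{cor}
\begin{proof}
Set $q(y,z)=2^{-(y,z)_x/\delta}$ for $y\neq z$ and $q(y,y)=0$. By \eqref{eq-hyp} we can apply Theorem \ref{thm-frink} and then Theorem \ref{thm-MN}. We obtain $S$ and an ultrametric $d_2$ with $q\leq4d_2\leq\frac{512}\theta q=2^{L/\delta}q$. Take $u=-\delta\log_2(4d_2)$.
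\end{proof}

\section{$\cQ(\delta,D)$ is stable under equivariant GH-limits}

\begin{proof}[Proof of Theorem \ref{thmA}.(i)]
Finiteness is Lemma \ref{lem-finite}. Let $(X_n,x_n,\Gamma_n)\in\cQ(\delta,D)$ converge to $(X_\infty,x_\infty,\Gamma_\infty)$. Lemma \ref{lem-charts} gives $(R_n,\eta_n)$-charts $(f_n,\varphi_n)$ to the limit and $(f_n',\varphi_n')$ from the limit, with $R_n\to+\infty$ and $\eta_n\to0$.

Fix $g\in\Gamma_\infty$. Let $\gamma_n\colon[0,1]\to X_n$ be a constant speed geodesic from $x_n$ to $\varphi_n'(g)x_n$ staying within $D$ of $\Gamma_nx_n$. Since $X_\infty$ is proper and $\eta_n\to0$, a diagonal argument gives a subsequence of $f_n\circ\gamma_n$ converging to a geodesic $\gamma$ from $x_\infty$ to $gx_\infty$. If $k_n\in\Gamma_n$ and $d(\gamma_n(t),k_nx_n)\leq D$, then $d(f_n(\gamma_n(t)),\varphi_n(k_n)x_\infty)\leq D+2\eta_n$ for large $n$. So $\gamma$ stays within $D$ of $\Gamma_\infty x_\infty$.
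\end{proof}

Conversely, quasiconvexity passes to nearby triples, by a local-to-global argument of a classical kind.

\begin{prop}\label{prop-open}
Let $(X,x,\Gamma)\in\cQ(\delta,D)$ and a $\delta$-hyperbolic triple $(X',x',\Gamma')$ be related by $(R,\eta)$-charts as in Lemma \ref{lem-charts}, with $R\geq200(D+\delta+\eta)$. If $\Sigma_{R/2}(\Gamma')$ generates $\Gamma'$, then $(X',x',\Gamma')\in\cQ(\delta,D+12\delta+6\eta)$.
\end{prop}
\begin{proof}
Let $(f,\varphi)$ be the chart from $X$ to $X'$, let $(f',\varphi')$ be the other one, and put $E=D+4\delta+6\eta$.\vspace{1mm}

\noindent\textbf{Step 1.} \emph{Every geodesic of length at most $R/2$ with endpoints in $\Gamma'x'$ stays within $E$ of $\Gamma'x'$.}\\
Let $|g'|\leq R/2$ and $p\in[x',g'x']$. Put $q=f'(p)$ and $y=\varphi'(g')x$. Then $d(x,q)+d(q,y)\leq|g'|+3\eta$ and $d(x,y)\geq|g'|-2\eta$, so $(x,y)_q\leq3\eta$. By \eqref{eq-proj} there is $k\in\Gamma$ with $d(q,kx)\leq D+4\delta+3\eta$. In particular $|k|\leq R$, and
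$$d(p,\varphi(k)x')\leq d(p,f(q))+d(f(q),f(kx))+\eta\leq E.$$

\noindent\textbf{Step 2.} \emph{Every geodesic $[x',g'x']$, $g'\in\Gamma'$, stays within $E+8\delta$ of $\Gamma'x'$.}\\
We use induction on the word length of $g'$ with respect to $\Sigma_{R/2}(\Gamma')$. The inductive hypothesis, Step 1 and slimness of triangles show that $[x',g'x']$ stays within $E+12\delta$ of the orbit. Let $p$ be one of its points. Let $p_-,p_+$ be the points of the geodesic at distance $\ell=E+21\delta$ from $p$ on either side, and let $q_\pm$ be orbit points with $d(p_\pm,q_\pm)\leq E+12\delta$. If on one side the endpoint is closer than $\ell$, we take it as both $p_\pm$ and $q_\pm$.

The point $p$ is within $8\delta$ of $[p_-,q_-]\cup[q_-,q_+]\cup[q_+,p_+]$. Each side $[p_\pm,q_\pm]$ either reduces to $q_\pm$ or is at distance at least $9\delta$ from $p$. Hence $d(p,[q_-,q_+])\leq8\delta$. Since $d(q_-,q_+)\leq4\ell\leq R/2$, Step 1 completes the induction.
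\end{proof}

\section{The modulus of continuity of the critical exponent}
The following estimate is the core of the paper. It makes no assumption on either group.

\begin{theo}\label{thm-transport}
Let $(f,\varphi)$ be an $(R,\eta)$-chart from $(X,x,\Gamma)$ to $(X',x',\Gamma')$, both $\delta$-hyperbolic. If $R\geq200(D+\delta+\eta)$, then
$$\Big(1-2^{\,9-\frac R{5\delta}}\Big)\,h^D_\Gamma\leq\Big(1+\frac{10\eta}R\Big)\,h_{\Gamma'}.$$
\end{theo}
\begin{proof}
Put $L=R/5\geq40(D+\delta+\eta)$ and $\theta=2^{9-L/\delta}$. Fix an integer $k\geq0$ and a $10L$-separated set $A\subseteq\cO_D$ whose points satisfy $kL\leq d(x,y)<(k+1)L$. We will prove that
\begin{equation}\label{eq-shell}
(\#A)^{1-\theta}\leq N_k:=N\big(\Gamma'x',\,k(L+2\eta)+L,\,L/2\big).
\end{equation}
As $N_k$ is non-decreasing, this gives $N(\cO_D,kL,10L)\leq(k+1)N_k^{1/(1-\theta)}$. The theorem follows on taking logarithms, dividing by $kL$ and using \eqref{eq-scale}.\vspace{1mm}

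\noindent\textbf{Step 1.} \emph{A tree of geodesics.}\\
Take $S\subseteq A$ and $u$ from Corollary \ref{cor-ramsey}. For $y\in S$ let $\gamma_y$ be a unit speed geodesic from $x$ to $y$ staying within $D$ of $\Gamma x$. For $1\leq j\leq k$ write $y\sim_jz$ if $u(y,z)\geq jL$, and let $y\sim_0z$ for all $y,z\in S$. These are equivalence relations, each refining the previous one.

If $y\sim_jz$ then $(y,z)_x\geq jL$, so $d(\gamma_y(jL),\gamma_z(jL))\leq4\delta$ by Lemma \ref{lem-tripod}. We can therefore choose $g_{y,j}\in\Gamma$, depending only on $j$ and the $\sim_j$-class of $y$, with $g_{y,0}=\mathrm{id}$ and
$$d(g_{y,j}x,\gamma_y(jL))\leq D+4\delta.$$

\noindent\textbf{Step 2.} \emph{Continuation of the chart.}\\
We have $|g_{y,j}^{-1}g_{y,j+1}|\leq L+2D+8\delta\leq R$. Define
$$g'_{y,0}=\mathrm{id},\qquad g'_{y,j+1}=g'_{y,j}\,\varphi(g_{y,j}^{-1}g_{y,j+1}),\qquad F_{y,j}=g'_{y,j}\circ f\circ g_{y,j}^{-1}.$$
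The map $F_{y,j}\colon\Bb(g_{y,j}x,R)\to X'$ depends only on $j$ and the $\sim_j$-class of $y$, and it changes distances by at most $\eta$. Its domain contains $\gamma_y(t)$ when $|t-jL|\leq4L$. By \eqref{eq-chart}, applied to $g_{y,j}^{-1}g_{y,j+1}$, the maps $F_{y,j}$ and $F_{y,j+1}$ are $\eta$-close on their common domain. So the points $p_{y,i}:=F_{y,i}(\gamma_y(iL))$, $0\leq i\leq k$, satisfy
\begin{equation}\label{eq-close}
d\big(p_{y,i},F_{y,j}(\gamma_y(iL))\big)\leq|i-j|\,\eta\qquad\text{if }|i-j|\leq4.
\end{equation}
Comparing with images under $F_{y,i}$ we get $|d(p_{y,i},p_{y,i\pm1})-L|\leq2\eta$ and $d(p_{y,i-1},p_{y,i+1})\geq2L-3\eta$. Hence
\begin{equation}\label{eq-straight}
(p_{y,i-1},p_{y,i+1})_{p_{y,i}}\leq4\eta\qquad\text{and}\qquad d(x',p_{y,k})\leq k(L+2\eta).
\end{equation}

\noindent\textbf{Step 3.} \emph{If $y\neq z$ are in $S$, then $d(p_{y,k},p_{z,k})>L$.}\\
Let $j$ be the largest index with $y\sim_jz$. From $d(y,z)>10L$ we get $jL\leq(y,z)_x<(k-4)L$, so $j+4<k$. From $y\not\sim_{j+1}z$ we get $(y,z)_x<(j+2)L$. Put
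$$a=\gamma_y((j+3)L),\qquad a^+=\gamma_y((j+4)L),\qquad b=\gamma_z((j+3)L).$$
Lemma \ref{lem-tripod}, with $\mu=(y,z)_x$, gives $d(a,b)>2L$ and $(a^+,b)_a\leq2\delta$.

By \eqref{eq-close} the points $p_{y,j+3}$, $p_{y,j+4}$, $p_{z,j+3}$ are within $4\eta$ of the images of $a$, $a^+$, $b$ under the single map $F_{y,j}=F_{z,j}$. Corresponding distances thus differ by at most $9\eta$, and
$$d(p_{y,j+3},p_{z,j+3})>2L-9\eta,\qquad(p_{y,j+4},p_{z,j+3})_{p_{y,j+3}}\leq2\delta+14\eta.$$
The same holds with $y$ and $z$ exchanged. In view of \eqref{eq-straight} we apply Lemma \ref{lem-chain} in $X'$, with all $c_i=2\delta+14\eta$, to the chain
$$p_{y,k},\dots,p_{y,j+3},\ p_{z,j+3},\dots,p_{z,k}.$$
Every $e_i$ is at least $L-30\eta-7\delta>0$, and the middle one is at least $2L-37\eta-7\delta>L$. This proves Step 3.\vspace{1mm}

\noindent Finally $d(p_{y,k},g'_{y,k}x')\leq D+4\delta+\eta\leq L/10$. So the orbit points $g'_{y,k}x'$, $y\in S$, are at mutual distance greater than $L/2$ and lie in $\Bb(x',k(L+2\eta)+L)$. This gives \eqref{eq-shell}.
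\end{proof}

\begin{cor}\label{cor-transport}
There is $\e_1=\e_1(\delta)\in(0,\frac1{10}]$ with the following property. If there is an equivariant $\e$-approximation, $\e\leq\e_1$, between two $\delta$-hyperbolic triples, then for every $D\leq\frac1{1000\e}$
$$h^D_\Gamma\leq(1+125\e^2)\,h_{\Gamma'}\qquad\text{and}\qquad h^D_{\Gamma'}\leq(1+125\e^2)\,h_\Gamma.$$
\end{cor}
\begin{proof}
Use the charts of Lemma \ref{lem-charts}, for which $10\eta/R=120\e^2$. If $\e$ is small in terms of $\delta$, then $R\geq200(D+\delta+\eta)$ and $2^{9-1/(15\delta\e)}\leq\e^2$, and Theorem \ref{thm-transport} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.(ii) and (iii)]
Let $\e_0=\min\{\e_1,\frac1{1000(D+12\delta+3)}\}$. Then (ii) is Corollary \ref{cor-transport}. In (iii) the charts of Lemma \ref{lem-charts} satisfy the assumptions of Proposition \ref{prop-open}, and $6\eta\leq3$. So both triples lie in $\cQ(\delta,D+12\delta+3)$, and Corollary \ref{cor-transport} applies again.
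\end{proof}

\section{Continuity without cocompactness}
To use Theorem \ref{thm-transport} for general groups we must bound $h_\Gamma-h^D_\Gamma$ uniformly along a sequence. All triples in this section are $\delta$-hyperbolic.

\subsection{A uniform bound on the orbits}
We call $b\in\Gamma$ \emph{straight} if $|b|\geq50\delta+10$ and $(b^{-1}x,bx)_x\leq|b|/10$. The next statement is a quantitative form of the construction of Schottky semigroups in \cite{BJ97,Mer16,Yan16}.

\begin{prop}\label{prop-count}
Let $b\in\Gamma$ be straight, $\lambda=|b|$ and $P\geq N(\Gamma x,\lambda)$. For all $D\in[\lambda,+\infty]$ and $T\geq0$,
$$N(\cO_D,T)\leq4P^2(T+1)^2\exp\big(h_\Gamma^{D+\lambda}\cdot(T+\lambda+1)\big).$$
\end{prop}
\begin{proof}
Write $h=h_\Gamma^{D+\lambda}$. Let $Z$ be the set of $z\in\cO_{D+4\delta}$ such that $d(x,z)\leq d(b^{\pm1}x,z)$, or equivalently $(z,b^{\pm1}x)_x\leq\lambda/2$, for both signs.\vspace{1mm}

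\noindent\textbf{Step 1.} $N(\cO_D,T)\leq(4T+1)\,P\,N(Z,T,\lambda)$.\\
Apply Lemma \ref{lem-chain} to the points $b^ix$, with $c_i=\lambda/10$. It shows that $|b^k|\geq|k|$ and that $[x,b^kx]$ stays within $\frac\lambda2+\frac\lambda{10}+14\delta\leq\lambda$ of $\Gamma x$. Given $y\in\cO_D\cap\Bb(x,T)$, choose $k\in\mathbb Z$ minimizing $d(b^kx,y)$. Then $|k|\leq|b^k|\leq2T$. By slimness of triangles $[b^kx,y]$ stays within $D+4\delta$ of $\Gamma x$, so $b^{-k}y\in Z\cap\Bb(x,T)$. Now use \eqref{eq-scale}.\vspace{1mm}

\noindent\textbf{Step 2.} \emph{Let $\tau\geq\lambda+1$, and let $A\subseteq\Gamma$ represent a $\lambda$-separated subset of $Z$, with $\tau-1<|a|\leq\tau$ for all $a\in A$. Then $\#A\leq e^{h(\tau+\lambda)}$.}\\
By \eqref{eq-hyp}, for each $a\in A$ there is $b_a\in\{b,b^{-1}\}$ with $(a^{-1}x,b_ax)_x\leq\frac\lambda{10}+\delta$. To a word $w=(a_1,\dots,a_m)\in A^m$ we associate $g_w=a_1b_{a_1}\cdots a_mb_{a_m}$ and the chain
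$$x,\quad a_1x,\quad a_1b_{a_1}x,\quad a_1b_{a_1}a_2x,\quad\dots,\quad g_wx.$$
Its steps have length at least $\lambda$. The Gromov products are at most $\frac\lambda{10}+\delta$ at the vertices of odd index, and at most $\frac\lambda2$ at those of even index because $Ax\subseteq Z$. Lemma \ref{lem-chain} applies with $c_i=\frac\lambda{10}+2\delta$ for $i$ odd and $c_i=\frac\lambda2$ for $i$ even, and $e_i\geq\frac25\lambda-5\delta>1$. As $18\delta\leq\frac\lambda2$, it gives $g_wx\in\cO_{D+\lambda}$.

We claim that $d(g_wx,g_{w'}x)>1$ for distinct $w,w'\in A^m$. After cancelling a common prefix, the words start with letters $a\neq a'$. We have
$$(x,a'x)_{ax}>\frac{\lambda-1}2>\frac\lambda{10}+2\delta\qquad\text{and}\qquad(x,ab_ax)_{ax}\leq\frac\lambda{10}+\delta.$$
So $(a'x,ab_ax)_{ax}\leq\frac\lambda{10}+2\delta$ by \eqref{eq-hyp}, and symmetrically at $a'x$. Delete $x$ from the two chains and join them by the step from $ax$ to $a'x$. Lemma \ref{lem-chain} applies with the same constants and proves the claim.

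Thus $(\#A)^m\leq N(\cO_{D+\lambda},m(\tau+\lambda))$ for every $m$, which proves Step 2.\vspace{1mm}

\noindent Cover $\Bb(x,T)$ by $\Bb(x,\lambda)$ and at most $T$ shells as in Step 2. We get $N(Z,T,\lambda)\leq P+Te^{h(T+\lambda+1)}$, and Step 1 concludes.
\end{proof}

\subsection{Removing long excursions}
Cutting geodesics along their excursions is a standard device in the study of the entropy at infinity, see \cite{ST18,GNST20}. What we need is an estimate that is uniform in the group.

\begin{prop}\label{prop-gap}
Given positive numbers $\delta,\lambda_0,P,\rho,K,\sigma,\beta$, there is $D_0$ with the following property. Suppose that $\Gamma$ contains a straight element $b$ with $|b|\leq\lambda_0$, that $N(\Gamma x,\lambda_0)\leq P$, and that $N(\cE_\rho(\Gamma),T)\leq Ke^{\sigma T}$ for all $T\geq0$. Then
$$h_\Gamma\leq\max\{h_\Gamma^D+D^{-3},\ \sigma+\beta\}\qquad\text{for all }D\in[D_0,+\infty).$$
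\end{prop}
\begin{proof}
Call $s$ the right-hand side, which is finite by Lemma \ref{lem-finite}. We assume $D\geq4(\lambda_0+\rho+1+8\delta)$. Let $A\subseteq\Gamma$ represent a maximal $1$-separated subset of $\cO_{D-\lambda_0}$, and let $B\subseteq\Gamma$ represent a maximal $1$-separated subset of $\cE_\rho(\Gamma)\setminus\Bb(x,D/2)$. Put
$$\mathcal A=\sum_{a\in A}e^{-s|a|},\qquad\mathcal B=\sum_{a\in B}e^{-s|a|},\qquad\kappa=e^{s(2\rho+2)}.$$

\noindent\textbf{Step 1.} \emph{If $D_0$ is large enough, then $\mathcal A<+\infty$ and $\kappa^2\mathcal A\mathcal B<1$.}\\
Group the terms according to the integer part $j$ of $|a|$. Proposition \ref{prop-count} and $s\geq h_\Gamma^D+D^{-3}$ give, with a universal constant $C$,
$$\mathcal A\leq4P^2e^{s(\lambda_0+2)}\sum_{j\geq0}(j+2)^2e^{-j/D^3}\leq CP^2e^{s(\lambda_0+2)}D^9.$$
Since $s\geq\sigma+\beta$,
$$\mathcal B\leq\sum_{j\geq\lfloor D/2\rfloor}Ke^{\sigma(j+1)-sj}\leq\frac{Ke^s}{1-e^{-\beta}}\,e^{-(s-\sigma)D/2}.$$
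Let $c=4\rho+\lambda_0+7$ and $C'=CP^2K/(1-e^{-\beta})$. For $D\geq2c$ we obtain
$$\kappa^2\mathcal A\mathcal B\leq C'D^9e^{c\sigma-(s-\sigma)(D/2-c)}\leq C'D^9e^{c\sigma-\beta(D/2-c)}.$$
The last expression depends only on $D$ and the given numbers, and it tends to $0$ as $D\to+\infty$.\vspace{1mm}

\noindent\textbf{Step 2.} \emph{Coding the orbit.}\\
Let $y\in\Gamma x$ and let $\gamma\colon[0,\ell]\to X$ be a unit speed geodesic from $x$ to $y$. Let $(t_1,t_2),\dots,(t_{2m-1},t_{2m})$, $m\geq0$, be the components of length greater than $D$ of the open set $\{t:d(\gamma(t),\Gamma x)>\rho\}$, in increasing order. Put $t_0=0$ and $t_{2m+1}=\ell$. Choose $y_j\in\Gamma x$ with $d(y_j,\gamma(t_j))\leq\rho$, $y_0=x$ and $y_{2m+1}=y$.

We construct $a_1,\dots,a_{2m+1}$, alternately in $A$ and in $B$, such that $g_j=a_1\cdots a_j$ satisfies $d(g_jx,y_j)\leq1$. Start with $g_0=\mathrm{id}$ and suppose $g_j$ is given, so that $d(g_jx,\gamma(t_j))\leq\rho+1$.
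\begin{itemize}
\item[-] If $j$ is even, $\gamma([t_j,t_{j+1}])$ stays within $\rho+D/2$ of $\Gamma x$. By slimness of quadrilaterals, $[g_jx,y_{j+1}]$ stays within $D/2+\rho+1+8\delta\leq D-\lambda_0$ of $\Gamma x$. So $g_j^{-1}y_{j+1}\in\cO_{D-\lambda_0}$.
\item[-] If $j$ is odd, the segment $g_j^{-1}\gamma([t_j,t_{j+1}])$ shows that $g_j^{-1}y_{j+1}\in\cE_\rho(\Gamma)$. Moreover $d(g_jx,y_{j+1})>D-2\rho-1\geq D/2$.
\end{itemize}
We choose $a_{j+1}$ in $A$, respectively in $B$, with $d(a_{j+1}x,g_j^{-1}y_{j+1})\leq1$. In both cases $|a_{j+1}|\leq t_{j+1}-t_j+2\rho+2$, and so
$$e^{-sd(x,y)}\leq\kappa^{2m+1}\prod_{j=1}^{2m+1}e^{-s|a_j|}.$$
Two points with the same code are at distance at most $2$. Hence for every $T$
$$e^{-sT}N(\Gamma x,T,2)\leq\sum_{m\geq0}\kappa^{2m+1}\mathcal A^{m+1}\mathcal B^m.$$
The series converges by Step 1, so $h_\Gamma\leq s$.
\end{proof}

\subsection{The limit of the critical exponents}

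\begin{proof}[Proof of Theorem \ref{thmB}]
Write $h_n=h_{\Gamma_n}$ and $h_\infty=h_{\Gamma_\infty}$. We use the charts of Lemma \ref{lem-charts} throughout.\vspace{1mm}

\noindent\textbf{Step 1.} \emph{The lower bounds.}\\
For every isometry $b$ we have $(b^{-1}x,bx)_x=|b|-\frac12|b^2|$. If $g\in\Gamma_\infty$ is hyperbolic, then $|g^k|$ grows linearly while $|g^k|-\frac12|g^{2k}|=o(k)$. So some power $b$ of $g$ is straight, with strict inequalities. Let $b_n\in\Gamma_n$ be its image under the chart from the limit. By \eqref{eq-chart}, $|b_n|\to|b|$ and $|b_n^2|\to|b^2|$.

Put $\lambda_0=|b|+1$ and $P=N(\Gamma_\infty x_\infty,\lambda_0+1,\frac12)$. For large $n$ the element $b_n$ is straight, $|b_n|\leq\lambda_0$, and $N(\Gamma_nx_n,\lambda_0)\leq P$ by \eqref{eq-count}. For these $n$, Proposition \ref{prop-count} with $D=+\infty$ gives
\begin{equation}\label{eq-uniform}
N(\Gamma_nx_n,T)\leq4P^2(T+1)^2e^{h_n(T+\lambda_0+1)}\qquad\text{for all }T\geq0.
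\end{equation}
This implies $\hesc\leq\limsup h_n$. For fixed $T\geq1$ and large $n$, the left-hand side of \eqref{eq-uniform} is at least $N(\Gamma_\infty x_\infty,T-1,2)$ by \eqref{eq-count}. Letting first $n$ and then $T$ tend to infinity, we get $h_\infty\leq\liminf h_n$.\vspace{1mm}

\noindent\textbf{Step 2.} \emph{The upper bound.}\\
We may assume $\hesc<+\infty$. Fix $\sigma>\hesc$ and $\beta>0$. There are $\rho$ and $m_0$ such that $N(\cE_\rho(\Gamma_n),T)\leq e^{\sigma T}$ for $n,T\geq m_0$. With $K=e^{\sigma m_0}$ we get $N(\cE_\rho(\Gamma_n),T)\leq Ke^{\sigma T}$ for $n\geq m_0$ and all $T\geq0$. By Proposition \ref{prop-gap} there are $n_0$ and $D_0$ such that
\begin{equation}\label{eq-gap}
h_n\leq\max\{h^D_{\Gamma_n}+D^{-3},\ \sigma+\beta\}\qquad\text{for }n\geq n_0,\ D\geq D_0.
\end{equation}
Take $D=D_n:=\frac1{1000\e_n}$. For large $n$, Corollary \ref{cor-transport} yields
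\begin{equation}\label{eq-upper}
h_n\leq\max\{(1+125\e_n^2)h_\infty+D_n^{-3},\ \sigma+\beta\}.
\end{equation}
Since $\sigma+\beta$ can be arbitrarily close to $\hesc$, this proves (i).\vspace{1mm}

\noindent\textbf{Step 3.} \emph{The rate.}\\
Suppose $\hesc<h_\infty$, and choose $\sigma,\beta$ above with $\sigma+\beta<h_\infty$. By \eqref{eq-gap} with $D=D_0$, Lemma \ref{lem-finite} and \eqref{eq-count}, the $h_n$ are eventually bounded. So $h_\infty$ is finite, and \eqref{eq-upper} gives $h_n\leq h_\infty+O(\e_n^2)$.

For the opposite inequality fix a large $n$. If $m$ is large enough, Lemma \ref{lem-compose} gives a $(\frac1{4\e_n},9\e_n)$-chart from the $m$-th triple to the $n$-th one, passing through the limit. Theorem \ref{thm-transport} applies to this chart with $D=D_n$, and gives $h^{D_n}_{\Gamma_m}\leq(1+400\e_n^2)h_n$. By \eqref{eq-gap},
$$h_m\leq\max\{(1+400\e_n^2)h_n+D_n^{-3},\ \sigma+\beta\}.$$
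Let $m\to+\infty$. Since $\liminf h_m\geq h_\infty>\sigma+\beta$, we obtain
$$h_\infty\leq(1+400\e_n^2)h_n+D_n^{-3}=h_n+O(\e_n^2).\qedhere$$
\end{proof}

\begin{obs}\label{rmk-zero}
Let $(X,x,\Gamma)\in\cQ(\delta,D)$ and $\rho>D+8\delta$. By slimness of quadrilaterals, every point of a segment as in the definition of $\cE_\rho(\Gamma)$ is within $\rho+1+8\delta$ of one of its endpoints. So $\cE_\rho(\Gamma)\subseteq\Bb(x,4\rho+4+16\delta)$. By \eqref{eq-count}, every convergent sequence in $\cQ(\delta,D)$ has $\hesc=0$.
\end{obs}

\section{Examples}\label{sec-examples}
Let $Y$ be the standard Cayley tree of the free group $F_2$, with edges of length $1$ and based at a vertex. The critical exponent of this action is $\log3$.

\begin{ex}[The rate is optimal]\label{ex-sharp}
Let $\frac1\e=k+\frac12$ with $k\geq1$ an integer, and let $Y'$ be the same tree with edges of length $1-\frac{\e^2}2$. For both actions $\Sigma_{1/\e}$ consists of the words of length at most $k$, and the identity maps form an equivariant $\e$-approximation between $Y$ and $Y'$. Both triples belong to $\mathcal M(\delta,1)$ for every $\delta$. The ratio of their critical exponents is $(1-\frac{\e^2}2)^{-1}>1+\frac{\e^2}2$.
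\end{ex}

\begin{ex}[Jumps and slow convergence]\label{ex-jump}
Let $C_n$ be cyclic of order $m_n\geq2$. Consider the graph of groups made of two loops of length $1$ at a vertex $v$ with trivial group, and an edge of length $n$ from $v$ to a vertex with group $C_n$. The group $\Gamma_n=F_2*C_n$ acts cocompactly on the Bass--Serre tree $X_n$, which we base at a lift $x_n$ of $v$. These triples converge, with $\e_n=\frac1n$, to $F_2$ acting on $Y$ with a ray attached at each vertex.

For $n\geq\rho$ the set $\cE_\rho(\Gamma_n)$ contains the $m_n$ points of $C_nx_n\subseteq\Bb(x_n,2n)$. For $n\geq3$ we have $\cE_1(\Gamma_n)\subseteq\Sigma_1(\Gamma_n)C_n\Sigma_1(\Gamma_n)x_n$. The latter set has at most $25m_n$ points, of which at most $25$ lie in $B(x_n,2n)$. Hence
$$\hesc=\limsup_{n\to+\infty}\frac{\log m_n}{2n}.$$
By Theorem \ref{thmB}, $\limsup h_{\Gamma_n}$ can take any value in $[\log3,+\infty]$.

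Counting the words $c_1ac_2a\cdots c_ka$, with $a$ a generator of $F_2$ and $c_i\in C_n$ non-trivial, gives $h_{\Gamma_n}\geq\frac{\log(m_n-1)}{2n+1}$. Given any positive sequence $t_n\to0$, take $m_n=1+\lceil(3e^{t_n})^{2n+1}\rceil$. Then $\hesc=h_{\Gamma_\infty}$ and $h_{\Gamma_n}\geq h_{\Gamma_\infty}+t_n$. So the inequality in Theorem \ref{thmB}.(ii) must be strict.
\end{ex}

\begin{ex}[Limits without hyperbolic isometries]
In the upper half-plane, the cyclic groups generated by $z\mapsto(1+\frac1n)z+1$ have critical exponent $0$. They converge to the group generated by $z\mapsto z+1$, whose critical exponent is $\frac12$. So the first inequality of Theorem \ref{thmB}.(i) can fail at a parabolic limit.

Next let $C_n$ rotate a star with $m_n=2^n$ legs of length $n$, based at a tip. The limit is the trivial group acting on a ray. All critical exponents vanish while $\hesc>0$, so the equality can fail at a limit with bounded orbits.
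\end{ex}

\begin{ex}[Non-uniform hyperbolicity]
Since $F_2$ is residually finite, it has finite quotients whose Cayley graphs have girth tending to infinity. The corresponding triples lie in $\cQ(\delta_n,\frac12)$ for some $\delta_n$ and have critical exponent $0$. They converge to the action of $F_2$ on $Y$.
\end{ex}

\end{document}
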